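\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Explicit off-diagonal Ramsey graphs by linear algebra:\\ a short proof of Verbeken's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verbeken constructed strongly explicit graphs showing that
$R(s,t)=\Omega_s(t^{E_{\rm F}(s)})$, where $E_{\rm F}(s)\sim s/(2\log_2s)$.
We give a short proof with exactly the same exponent for every $s\ge3$.
It uses no algebraic geometry. A clique, together with the coefficients that
define the graph, can be described by few parameters. This forces a polynomial
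relation. Cancelling one variable from the relation gives a test that deletes
an edge of every clique and costs only a constant factor.
\end{abstract}

\section{Introduction}

The Ramsey number $R(s,t)$ is the least $N$ such that every graph on $N$
vertices has a clique of size $s$ or an independent set of size $t$.
Throughout, $s$ is fixed and logarithms have base two. Brada\v c \cite{Bra}
proved $R(s,t)\ge t^{s-1-o(1)}$ by a probabilistic argument.

Explicit constructions give smaller exponents. For $s=3,4,5,6$ they reach
$3/2$ \cite{Alon}, $5/3$ \cite{HIV}, $7/4$ \cite{KZS} and $2$ \cite{KPR}.
For large $s$, Alon and Pudl\'ak \cite{AP} obtained an exponent of order
$\sqrt{\log s/\log\log s}$, and Ihringer and Mattheus \cite{IM} one of order
$\log s/\log\log s$. The best result for large $s$ is the main theorem of
Verbeken \cite{V}. We know of no proof of it other than the original one.

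To state it, let $3\le d\le s$ and put
\[
 n=d-1,\qquad b=s-1,\qquad m=sn-\binom d2=\sum_{i=1}^n(s-i),\qquad \mu=\frac mb .
\]
Thus $1\le\mu\le\min(n,s/2)$. Put also
\[
 a=\lceil\mu\rceil,\qquad r=n-a,\qquad k=\lceil\log s\rceil,\qquad e=b(2n-1).
\]
Let $\rho=d$ if $r=0$. Otherwise let $\rho$ be the root of $x^k-dx^{k-1}+r$ in
$(d-1,d)$. In both cases
\begin{equation}\label{eq:rho}
 n<\rho\le d\qquad\text{and}\qquad a+r-r\rho^{1-k}=\rho-1 .
\end{equation}
Verbeken's exponents are
\[
 E_{\rm crit}(s)=\max_{3\le d\le s}\frac{\mu}{\log d},\qquad
 E_{\rm F}(s)=\max_{3\le d\le s}\frac{\mu}{\log\rho}.
\]

\begin{theorem}\label{thm}
Fix $3\le d\le s$. There is a constant $B$ such that, for every $h$ coprime to
$e$ with $2^h\ge B$, there is a $K_s$-free graph $G_h$ with
\[
 |V(G_h)|=(2^h/B)^m,\qquad \alpha(G_h)\le dB^m\rho^{bh}.
\]
After a finite deterministic preprocessing that depends only on $s$ and $d$,
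initializing the field and the graph, decoding a vertex from its index, and
deciding adjacency all take deterministic bit time polynomial in $h$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.1]{V}}]\label{cor}
For every fixed $s\ge3$ these graphs give
$R(s,t)=\Omega_s(t^{E_{\rm F}(s)})$. Moreover
$E_{\rm F}(s)\ge E_{\rm crit}(s)\ge s/(2\log s)$, and both exponents are
asymptotic to $s/(2\log s)$.
\end{corollary}

For example, $s=16$ and $d=13$ give the bound
$R(16,t)=\Omega(t^{2.0539221767\ldots})$ of \cite{V}. We do not treat the
separate results of \cite{V} that are uniform in $s$.

\paragraph{What is borrowed.}
The ordered graph on point--hyperplane flags goes back to \cite{CPR,KPR}, and
the rank bound on its independence number is from \cite{IM}. From \cite{V} we
take the plan of choosing the flags by polynomials in two stages, of using the
resulting Frobenius relations to lower the rank, and of deleting the first edge
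of each clique by a polynomial that is nonzero on the diagonal. Step~1 below is
a matrix form of the count in \cite[Lemma C.1]{V}. Finding an equation for a
parametrized set by counting monomials is classical; see \cite{KV} for a recent
use.

\paragraph{What is new.}
The main contribution is the proof of Lemma~\ref{lem:test}, which produces the
edge test. In \cite{V} the test is obtained from the variety of cliques over
$\overline{\F}_2$. That argument splits a restriction of scalars into geometric
factors, computes dimensions using a multivariate interpolation lemma, separates
the diagonal from the closure of a projection, and descends an equation to
$\F_2$. The equation is then found by exhaustive search with Nullstellensatz
tests. None of these steps occurs here. We encode all flags by two univariate
polynomials, recover their coefficients from a clique by Cramer's rule, and use
the fact that $M+1$ rational functions in $M$ variables are algebraically
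dependent. The diagonal is handled by cancelling a variable.

Two further tools disappear. A direct induction (Lemma~\ref{lem:rank}) replaces
the automaton and the Perron--Frobenius argument of \cite[Lemma 9.1]{V}. Taking
one vertex from each box of constant size replaces the root-finding decoder of
\cite[Appendix A]{V}, at the price of a constant factor in the number of
vertices.

Beyond textbook algebra we use one result, and only to set up the field: an
irreducible polynomial of degree $h$ over $\F_2$ can be found deterministically
in time polynomial in $h$ (Shoup \cite{Sh}).

\section{The flags}

Fix a basis of $\F_{2^b}$ over $\F_2$ and a basis of $\F_{2^e}$ over
$\F_{2^b}$. For $h$ coprime to $e$, these are also bases for the two steps of
the tower
\[
 \F=\F_{2^h}\ \subset\ \K=\F_{2^{bh}}\ \subset\ \E=\F_{2^{eh}}.
\]
So we identify $\K=\F^b$ and $\E=\K^{2n-1}=\F^e$. In these coordinates,
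multiplication in $\K$ and in $\E$ is given by polynomials over $\F_2$ that do
not depend on $h$. We call elements of $\F$ \emph{symbols}, so an element of
$\E$ is a string of $e$ symbols. Note that $m\le ab\le e$.

A \emph{label} is a string $z\in\F^m$, regarded as an element of $\E$ by
appending zeros. Let $f,g\in\E[X]$ have degree less than $s$. Their
coefficients form a string $A$ of $L=2se$ symbols, to be chosen later. We extend
each label $z$ in two stages.
\begin{itemize}
\item To get $x(z)\in\E$, replace symbols $m+1,\dots,ab$ of $z$ by the
corresponding symbols of $f(z)$.
\item To get $v(z)\in\E$, replace symbols $ab+1,\dots,e$ of $x(z)$ by the
corresponding symbols of $g(x(z))$.
\end{itemize}
Thus $z$ and $x(z)$ are initial segments of $v(z)$ padded with zeros, and
$z\mapsto x(z)$ is injective. Now read $v(z)$ as $2n-1$ elements of $\K$:
\[
 v(z)=\bigl(p_1(z),\dots,p_n(z),\beta_1(z),\dots,\beta_{n-1}(z)\bigr).
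\]
Let $p=(p_1,\dots,p_n)^T$ and $\beta=(\beta_1,\dots,\beta_{n-1},1)$. The flag
of $z$ is the point $p(z)\in\K^n$ together with the affine hyperplane through it
with normal $\beta(z)$. The point of $z$ lies on the hyperplane of $w$ exactly
when
\[
 \lambda_w(z):=\beta(w)\bigl(p(z)-p(w)\bigr)=0 .
\]
A \emph{chain} for $A$ is a sequence of distinct labels $z_1,\dots,z_s$ with
$\lambda_{z_j}(z_i)=0$ for all $i<j$.

\section{A test that breaks every chain}

\begin{lemma}\label{lem:test}
From $s$ and $d$ one can compute a polynomial
$\Phi(\mathbf A,\mathbf Z,\mathbf W)$ over $\F_2$, in $L+m+m$ variables, such
that
\begin{enumerate}
\item[(i)] $\Phi(\mathbf A,\mathbf Z,\mathbf Z)$ is not the zero polynomial;
\item[(ii)] $\Phi(A,z_1,z_2)=0$ for every $h$ coprime to $e$, every
$A\in\F^L$ and every chain $z_1,\dots,z_s$ for $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_s$ be a chain for $A$. We shall describe both the chain and
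$A$ by only $L+m$ symbols.

\medskip\noindent\emph{Step 1: the $s$ flags are described by $se-bm$ symbols.}
Let $V_j$ be the $\K$-span of the vectors $p(z_i)-p(z_1)$ with $i\le j$, and let
$u_j=\dim V_j$. The hyperplane of $z_j$ contains $p(z_1),\dots,p(z_j)$, so
$\beta(z_j)$ vanishes on $V_j$. In particular
$V_1\subseteq\dots\subseteq V_s\subseteq\ker\beta(z_s)$.

Choose an $n\times n$ matrix $T$ whose first $n-1$ columns are a basis of
$\ker\beta(z_s)$, whose first $u_j$ columns span $V_j$ for each $j$, and whose
last column is $(0,\dots,0,1)^T$. Then $T$ is invertible, and hence so is its
upper left block of size $n-1$. Among the first $n-1$ columns we may rescale a
column, or subtract a multiple of it from a later one. By Gaussian elimination
we may therefore assume that $T$ is lower triangular with unit diagonal, up to a
permutation $\pi$ of its first $n-1$ rows. Given $\pi$, the matrix $T$ has
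$\binom n2$ free entries. Its determinant is $1$, so $T^{-1}$ is polynomial in
these entries.

By the choice of $T$ there are $\xi_j\in\K^{u_j}$ and
$\eta_j\in\K^{n-1-u_j}$ with
\[
 p(z_j)=p(z_1)+T\,(\xi_j,0,\dots,0)^T,\qquad
 \beta(z_j)=(0,\dots,0,\eta_j,1)\,T^{-1}.
\]
Given $\pi$ and the $u_j$, these formulas express all the $v(z_j)$ as
polynomials in $p(z_1)$, the free entries of $T$, and the $\xi_j,\eta_j$. These
are
\[
 n+\binom n2+s(n-1)=s(2n-1)-m
\]
elements of $\K$, that is, $se-bm$ symbols.

Choose also a position $\iota\le m$ at which $z_1$ and $z_2$ differ. We call
$\tau=(\pi,u_1,\dots,u_s,\iota)$ the \emph{type} of the chain. The types range
over a finite list that does not depend on $h$.

\medskip\noindent\emph{Step 2: recovering $A$.}
Of the $2e$ symbols of $f(z_j)$ and $g(x(z_j))$, exactly $e-m$ were copied into
$v(z_j)$. For each $j$, take the other $e+m$ as new parameters. As $b=s-1$, we
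now have a string $y$ of
\[
 M=(se-bm)+s(e+m)=L+m
\]
symbols. All symbols of $z_j$, $x(z_j)$, $f(z_j)$ and $g(x(z_j))$ are
polynomials in $y$. These polynomials have coefficients in $\F_2$ and depend
only on $\tau$.

Prescribing the values of $f$ at the $z_j$ and of $g$ at the $x(z_j)$ gives $L$
equations in the $L$ symbols of $A$. They are linear over $\F$, and their
coefficients are again such polynomials in $y$. Let $\Delta\in\F_2[\mathbf Y]$
be the determinant of this system. The $z_j$ are distinct, so are the $x(z_j)$,
and a polynomial of degree less than $s$ over the field $\E$ is determined by
$s$ values. Hence $\Delta(y)\ne0$. By Cramer's rule,
\begin{equation}\label{eq:param}
 \bigl(A,\ z_1,\ (z_2-z_1)_\iota\bigr)
 =\Bigl(\frac{N_0(y)}{\Delta(y)},\dots,\frac{N_M(y)}{\Delta(y)}\Bigr),
\end{equation}
where $\Delta,N_0,\dots,N_M\in\F_2[\mathbf Y]$ can be computed from $\tau$
alone. Discard the types for which $\Delta$ is the zero polynomial, since no
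chain has such a type.

\medskip\noindent\emph{Step 3: a relation.}
In \eqref{eq:param} there are $M+1$ rational functions of $M$ variables, so
they satisfy a nonzero polynomial $P_\tau(\mathbf A,\mathbf Z,U)$ over $\F_2$.
Explicitly, let $\delta\ge1$ bound the degrees of $\Delta$ and the $N_i$, and
put $D=(M+1)\delta^M$. Take all monomials of degree at most $D$ in the
$N_i/\Delta$ and multiply them by $\Delta^D$. The results are polynomials of
degree at most $\delta D$ in $M$ variables. They are linearly dependent, because
\[
 \binom{D+M+1}{M+1}>\delta^M\binom{D+M}{M}\ge\binom{\delta D+M}{M}.
\]
So Gaussian elimination over $\F_2$ finds $P_\tau$. Every chain of type $\tau$
satisfies
\[
 P_\tau\bigl(A,z_1,(z_2-z_1)_\iota\bigr)=0 .
\]
Since $(z_2-z_1)_\iota\ne0$, this stays true when we divide $P_\tau$ by the
largest power of $U$ that divides it. After this division,
$P_\tau(\mathbf A,\mathbf Z,0)$ is not the zero polynomial. Therefore
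\[
 \Phi(\mathbf A,\mathbf Z,\mathbf W)
 =\prod_\tau P_\tau\bigl(\mathbf A,\mathbf Z,
   \mathbf W_{\iota(\tau)}-\mathbf Z_{\iota(\tau)}\bigr)
\]
satisfies (i) and (ii).
\end{proof}

\section{The rank bound}

\begin{lemma}\label{lem:rank}
For every $A$, the indicator functions $\chi_w$ of the sets
$\{z\in\F^m:\lambda_w(z)=0\}$, for $w\in\F^m$, span a space of dimension at most
$d\rho^{bh}$ over $\K$.
\end{lemma}

\begin{proof}
Put $p_0=1$. Let $\W_\ell$ be the $\K$-span of the functions
$\prod_{i=0}^{\ell-1}p_{\nu_i}^{2^i}$ on $\F^m$, where $0\le\nu_i\le n$. Each
$\lambda_w$ is a linear combination of $p_0,\dots,p_n$, and squaring is
additive. Hence
\[
 \chi_w=1-\lambda_w^{|\K|-1}=1-\prod_{i=0}^{bh-1}\lambda_w^{2^i}\in\W_{bh}.
\]
It suffices to prove $\dim\W_\ell\le d\rho^\ell$, which we do by induction on
$\ell$. The space $\W_0$ consists of the constants.

The $\K$-coordinates of $x=x(z)$ are $p_1,\dots,p_a,0,\dots,0$. Since
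$\deg g<2^k$, each power of $x$ occurring in $g(x)$ is a product of some of
$x,x^2,x^4,\dots,x^{2^{k-1}}$. Expanding these products and taking
$\K$-coordinates of $g(x)$, we get
\begin{equation}\label{eq:rel}
 p_\nu\in\operatorname{span}_{\K}
 \Bigl\{\prod_{j=0}^{k-1}p_{\nu_j}^{2^j}:\ 0\le\nu_j\le a\Bigr\}
 \qquad(a<\nu\le n).
\end{equation}
Let $S$ be the sum of $\W_0$ and the spaces $\W_i\,p_\nu^{2^i}$, over those
$0\le i<\ell$ and $1\le\nu\le n$ for which $\nu\le a$ or $i>\ell-k$. We claim
that $\W_\ell\subseteq S$. Suppose that $\W_i\subseteq S$ for some $i<\ell$. We
have
\[
 \W_{i+1}=\W_i+\sum_{\nu=1}^n\W_i\,p_\nu^{2^i},
\]
and only the summands with $\nu>a$ and $i\le\ell-k$ need attention. For these,
raise \eqref{eq:rel} to the power $2^i$ and multiply by an element of $\W_i$.
The term with all $\nu_j=0$ lies in $\W_i$. Any other term lies in
$\W_{i+j}\,p_{\nu_j}^{2^{i+j}}\subseteq S$, where $j$ is the last index with
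$\nu_j\ne0$. So $\W_{i+1}\subseteq S$, and the claim follows.

By the claim, the induction hypothesis and \eqref{eq:rho},
\[
 \dim\W_\ell
 \le1+ad\,\frac{\rho^\ell-1}{\rho-1}
     +rd\,\frac{\rho^\ell-\rho^{\ell-k+1}}{\rho-1}
 =d\rho^\ell+1-\frac{ad}{\rho-1}\le d\rho^\ell .\qedhere
\]
\end{proof}

\section{The graph}

\begin{proof}[Proof of Theorem~\ref{thm}]
The preprocessing computes $\Phi$ and the least power of two $B>\deg\Phi$.
Write symbols as strings of $h$ bits, and split $\F$ into $2^h/B$ blocks of size
$B$ according to the first $h-\log B$ bits. A \emph{box} is a Cartesian product
of blocks. A nonzero polynomial of degree less than $B$ cannot vanish on a whole
box, by the bound on the number of roots applied one variable at a time.

\medskip\noindent\emph{Definition of $G_h$.}
By Lemma~\ref{lem:test}(i), the first box of $\F^{L+m}$ contains a point $(A,z)$
with $\Phi(A,z,z)\ne0$. Take $A$ from the lexicographically first such point.
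Then $\Phi(A,\mathbf Z,\mathbf Z)$ is a nonzero polynomial. So each of the
$(2^h/B)^m$ boxes of $\F^m$ contains a first label $z$ with $\Phi(A,z,z)\ne0$.
These labels are the vertices, indexed by their boxes and ordered
lexicographically. Join $z<w$ when
\[
 \lambda_w(z)=0\qquad\text{and}\qquad\Phi(A,z,w)\ne0 .
\]

\noindent\emph{Cliques.}
A clique $z_1<\dots<z_s$ would be a chain. Lemma~\ref{lem:test}(ii) would then
give $\Phi(A,z_1,z_2)=0$, although $z_1z_2$ is an edge.

\medskip\noindent\emph{Independent sets.}
For a vertex $w$, let $\psi_w(z)=\Phi(A,z,w)\chi_w(z)$. Then $\psi_w(w)\ne0$,
while $\psi_w(z)=0$ for every vertex $z<w$ not adjacent to $w$. So the functions
$\psi_w$, for $w$ in an independent set, form a triangular system and are
linearly independent over $\K$. Each $\Phi(A,z,w)$ is a linear combination of
the $B^m$ monomials in $z$ with all exponents less than $B$. By
Lemma~\ref{lem:rank}, all the $\psi_w$ lie in a space of dimension at most
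$B^m\cdot d\rho^{bh}$.

\medskip\noindent\emph{Cost.}
Shoup's algorithm constructs $\F$ in time polynomial in $h$. Finding $A$ and
decoding a vertex are searches through one box of constant size. An adjacency
test evaluates fixed polynomials. Each of these tasks takes $O_s(1)$ operations
in $\F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Choose $d$ attaining $E_{\rm F}(s)$. For large $t$, take the largest
$h\equiv1\pmod e$ with $dB^m\rho^{bh}<t$. Then $2^h\ge B$, and
$\rho^{bh}=\Omega_s(t)$ because $h+e$ fails the inequality. Hence
\[
 R(s,t)>|V(G_h)|=B^{-m}\bigl(\rho^{bh}\bigr)^{\mu/\log\rho}
 =\Omega_s\bigl(t^{E_{\rm F}(s)}\bigr).
\]
Since $\rho\le d$, and $\mu=s/2$ when $d=s$, we have
$E_{\rm F}(s)\ge E_{\rm crit}(s)\ge s/(2\log s)$. For $s\ge8$ and every $d$,
\[
 \frac{\mu}{\log\rho}\le\frac{\min(n,s/2)}{\log n}\le\frac{s/2}{\log(s/2)},
\]
because $x/\log x$ is at most $2$ on $[2,4]$ and increases from $2$ on
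$[4,\infty)$. So both exponents are asymptotic to $s/(2\log s)$.
\end{proof}

\end{document}
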